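\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\title[Hamilton decompositions of one-ended Cayley graphs]{A short proof that one-ended abelian Cayley graphs with non-torsion generators have Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Erde, Lehner and Pitz: a one-ended Cayley graph of an abelian group, with finitely many generators all of infinite order, decomposes into spanning double-rays. The proof repeats a single operation, which joins two parallel rays by a U-turn and creates no finite cycle. It also yields their theorem on Cartesian products.
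\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton decomposition} of a graph is a partition of its edges into connected, $2$-regular, spanning subgraphs. In a finite graph these subgraphs are Hamiltonian cycles. In an infinite graph they are two-way infinite paths, or \emph{double-rays}, passing through every vertex.

For an abelian group $(\Gamma,+)$ with a finite generating set $S$, the \emph{Cayley graph} $G(\Gamma,S)$ is the multi-graph on $\Gamma$ with one edge from $x$ to $x+a$ for each $x\in\Gamma$ and $a\in S$. Alspach \cite{A84} asked whether every connected Cayley graph of even degree on a finite abelian group has a Hamilton decomposition. For degree $4$ this was confirmed by Bermond, Favaron and Mah\'eo \cite{BFM89}, and for some graphs of degree $6$ by Liu \cite{L94}.

For infinite groups, Nash-Williams showed that $G(\Gamma,S)$ always contains a spanning double-ray \cite{N59}, and that the grid $\Z^n$ has a Hamilton decomposition \cite{N61}. When the Cayley graph has two ends there is a parity obstruction. Bryant, Herke, Maenhaut and Webb \cite{BHMW18} proved that it is the only one for $4$-regular Cayley graphs of $\Z$, and Erde and Lehner \cite{EL} extended this to all infinite abelian groups. Our subject is the following result on the one-ended case.

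\begin{theorem}[Erde, Lehner and Pitz \cite{ELP}]\label{t:main}
Let $\Gamma$ be an abelian group generated by a finite set $S$ of elements of infinite order. If $G(\Gamma,S)$ is one-ended, then it has a Hamilton decomposition.
\end{theorem}

A short direct argument is known for the square grid (see the introduction of \cite{EL}), but we know of no proof of the full theorem other than the original. We keep the framework of that proof. One colours each edge by its generator and then exchanges colours on $4$-cycles, as in \cite{L94}, so that a given finite set is covered by one monochromatic double-ray. The notion of an almost-standard colouring, the reduction to a \emph{Covering Lemma}, and Observation~\ref{o:switch} below all come from \cite{ELP}.

What is new is the proof of the Covering Lemma, which takes up most of \cite{ELP}. There, four nested families of finite grids are chosen along a Hamiltonian cycle or double-ray of a quotient group, together with a reserve of double-rays in other colours. Rows of the grids are closed up in pairs into finite cycles, the cycles are merged within and then between the grids, and the result is opened into a double-ray. We never form a finite cycle, and we record only how the double-rays of one colour pair up the ends of the original lines of that colour. At most two U-turns remove two neighbouring ends from consideration. We repeat this until two ends are left, and the double-ray between them is the one we want. No coordinates, size estimates or earlier Hamiltonicity results are needed.

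The same argument gives the second theorem of \cite{ELP}, an infinite version of a conjecture of Bermond \cite{B78} on the Cartesian product $G_1\square G_2$.

\begin{theorem}[Erde, Lehner and Pitz \cite{ELP}]\label{t:prod}
If two countably infinite graphs $G_1$ and $G_2$ have Hamilton decompositions, then $G_1\square G_2$ has one too.
\end{theorem}

Section~\ref{s:prelim} sets up the terminology. Section~\ref{s:cov} deduces Theorem~\ref{t:main} from the Covering Lemma, which is proved in Section~\ref{s:proof}. Products are treated in Section~\ref{s:prod}, and Section~\ref{s:open} comments on the hypotheses.

\section{Notation and preliminaries}\label{s:prelim}

Until the end of Section~\ref{s:proof}, let $\Gamma$, $S$ and $G=G(\Gamma,S)$ be as in Theorem~\ref{t:main}. Call $a,b\in S$ \emph{independent} if $\gen{a,b}\cong\Z^2$, that is, if no non-zero multiple of one is a multiple of the other. One-endedness is used only through the following standard fact.

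\begin{lemma}\label{l:indep}
Every $a\in S$ is independent of some $b\in S$.
\end{lemma}

\begin{proof}
Otherwise $\Gamma/\gen{a}$ is finite, of order $k$ say, and the equation $kx=\varphi(x)a$ defines a homomorphism $\varphi\colon\Gamma\to\Z$ with finite fibres. The finite set of all $x$ with $|\varphi(x)|\leq\max_{g\in S}|\varphi(g)|$ then separates the large positive from the large negative multiples of $a$, so $G$ has more than one end.
\end{proof}

\begin{defn}[Lines and their ends]
The edges of $G$ arising from $a\in S$ are the \emph{$a$-edges}. On each coset of $\gen{a}$ they form a double-ray, called an \emph{$a$-line}. An $a$-line $L$ through $x$ has two ends $L^+$ and $L^-$, represented by the rays $x,x+a,x+2a,\ldots$ and $x,x-a,x-2a,\ldots$. We call these \emph{$a$-ends}; they should not be confused with the single end of $G$.

The group acts on the $a$-ends by translation, with $L^\pm+g=(L+g)^\pm$. Thus $\alpha+g=\alpha$ if and only if $g\in\gen{a}$. Two distinct $a$-lines, or two distinct $a$-ends, are \emph{neighbours} if one is the translate of the other by an element of $S$.
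\end{defn}

\begin{defn}[Almost-standard colourings]
A \emph{colouring} is a map $c\colon E(G)\to S$. Its \emph{$a$-components} are the components of the spanning subgraph with edge set $c^{-1}(a)$. An $a$-edge is \emph{standard} if it has colour $a$. The colouring is \emph{almost-standard} if all but finitely many edges are standard and, for every $a\in S$, every $a$-component is a double-ray. Two colourings \emph{agree at} $X\subseteq\Gamma$ if they agree on every edge incident with $X$.
\end{defn}

An $a$-end \emph{belongs to} an $a$-component if that component contains a ray of $a$-edges representing it.

\begin{obs}\label{o:ends}
In an almost-standard colouring, each $a$-end belongs to exactly one $a$-component, and each $a$-component has exactly two $a$-ends.
\end{obs}

Indeed, all but finitely many $a$-edges have colour $a$, and all but finitely many edges of colour $a$ are $a$-edges.

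An \emph{$(a,h)$-square}, for distinct $a,h\in S$, is a $4$-cycle $x,\,x+a,\,x+a+h,\,x+h$ made of two $a$-edges and two $h$-edges. If its four edges are standard, we may \emph{switch} it by exchanging the colours $a$ and $h$ on them. In each of these two colours, a switch replaces two disjoint edges $yy'$ and $zz'$ by $yz$ and $y'z'$.

\begin{obs}\label{o:switch}
Such a replacement has the following effect.
\begin{enumerate}
\item[(a)] If $yy'$ and $zz'$ lie on two disjoint double-rays, it turns them into two disjoint double-rays that together cover the same vertices.
\item[(b)] If $yy'$ and $zz'$ lie on one double-ray, with $y,y',z,z'$ in this order, it turns this into a double-ray on the same vertices.
\end{enumerate}
\end{obs}

In (a) the two double-rays exchange tails, and in (b) the segment from $y'$ to $z$ is reversed.

\section{The covering lemma and the proof of Theorem~\ref{t:main}}\label{s:cov}

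\begin{lemma}[Covering Lemma]\label{l:cov}
Let $c$ be an almost-standard colouring, let $a\in S$, and let $X\subseteq\Gamma$ be finite. Then there is an almost-standard colouring that agrees with $c$ at $X$ and has an $a$-component containing $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} from Lemma~\ref{l:cov}]
List the triples in $S\times\Gamma\times\Gamma$ as $(a_n,u_n,v_n)$, $n\geq1$. Let $c_0$ be the colouring in which every edge is standard, and let $X_0=\emptyset$. Given $c_{n-1}$ and $X_{n-1}$, apply Lemma~\ref{l:cov} to $c_{n-1}$, $a_n$ and $X_{n-1}\cup\{u_n,v_n\}$. This gives an almost-standard colouring $c_n$ that agrees with $c_{n-1}$ at $X_{n-1}$ and has a path $P_n$ of colour $a_n$ from $u_n$ to $v_n$. Put $X_n=X_{n-1}\cup V(P_n)$.

Every vertex lies in some $X_n$, and the edges at that vertex keep their colours from $c_n$ onwards. So the $c_n$ converge to a colouring in which each vertex meets exactly two edges of each colour, and in which each $P_n$ still has colour $a_n$. Every colour class of this colouring is therefore spanning, $2$-regular and connected.
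\end{proof}

\section{Proof of the Covering Lemma}\label{s:proof}

\subsection{U-turns}

We first show that two neighbouring ends can be paired with each other by a change far away from $X$. We call this a \emph{U-turn} at these ends.

\begin{lemma}\label{l:uturn}
Let $c$ be an almost-standard colouring and let $X\subseteq\Gamma$ be finite. Suppose that $a,h\in S$, and that $\alpha$ and $\beta=\alpha+h$ are $a$-ends belonging to different $a$-components. Then there is an almost-standard colouring $c'$, agreeing with $c$ at $X$, such that
\begin{enumerate}
\item[(i)] $\alpha$ and $\beta$ are the two ends of an $a$-component of $c'$ that avoids $X$;
\item[(ii)] every $a$-component of $c$ to which neither $\alpha$ nor $\beta$ belongs is an $a$-component of $c'$.
\end{enumerate}
If $a$ and $h$ are independent, then $c'$ arises from $c$ by switching one $(a,h)$-square.
\end{lemma}

\begin{proof}
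Represent $\alpha$ by the ray with vertices $x_n=x_0+nd$, $n\geq 0$, where $d\in\{a,-a\}$. Let $e_n$ be the $h$-edge from $x_n$ to $x_n+h$. Since $\alpha\neq\beta$ we have $h\notin\gen{a}$, so $e_n$ and $e_{n+1}$ are opposite edges of an $(a,h)$-square $Q_n$.

For all large $n$, the squares $Q_n,Q_{n+1},\ldots$ avoid $X$ and all their edges are standard. Suppose we switch $Q_n$ for such an $n$. By Observation~\ref{o:switch}(a), the $a$-components of $\alpha$ and $\beta$ are replaced by two double-rays. One of these consists of $e_{n+1}$ and the rays from its endvertices to $\alpha$ and $\beta$. So (i) and (ii) hold, and it remains to ensure that the $h$-components are still double-rays. By Observation~\ref{o:switch}(a), they are whenever $e_n$ and $e_{n+1}$ lie in different $h$-components.

\smallskip
\emph{Case 1: $a$ and $h$ are independent.} Then $e_0,e_1,\ldots$ lie on pairwise distinct $h$-lines. All but finitely many $h$-lines have only standard edges and so are $h$-components. Hence any large $n$ will do.

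\smallskip
\emph{Case 2: $md\in\gen{h}$ for some $m\geq1$.} Then $e_0,e_m,e_{2m},\ldots$ lie on one $h$-line and tend to one of its ends, say $\gamma$, while $e_1,e_{m+1},e_{2m+1},\ldots$ tend to $\gamma+d$. If $\gamma$ and $\gamma+d$ belong to different $h$-components, then any large multiple $n$ of $m$ will do. The same is true if $\gamma=\gamma+d$. For then $e_n$ and $e_{n+1}$ lie on a common ray of standard $h$-edges and point the same way along it, so Observation~\ref{o:switch}(b) applies.

Otherwise $\gamma$ and $\gamma+d$ are the two ends of one $h$-component, and we separate them first. Take $b\in S$ independent of $h$; note that $b\neq a$. As $mb\notin\gen{h}$ and $md\in\gen{h}$, neither $b$ nor $b-d$ lies in $\gen{h}$. So $\gamma+b$ differs from both $\gamma$ and $\gamma+d$, and belongs to another $h$-component. By Case~1 we can make a U-turn at the $h$-ends $\gamma$ and $\gamma+b$ by switching an $(h,b)$-square. This changes neither the $a$-components nor the colours at $X$. Now $\gamma$ is paired with $\gamma+b$, so $\gamma$ and $\gamma+d$ belong to different $h$-components, and the previous paragraph applies to the new colouring.
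\end{proof}

\subsection{Discarding ends in pairs}

\begin{proof}[Proof of Lemma~\ref{l:cov}]
Enlarge $X$ so that it is non-empty and contains the endvertices of all non-standard edges. Then every $a$-line avoiding $X$ is an $a$-component.

Let $H$ be the graph whose vertices are the $a$-lines, with neighbours adjacent. It is connected because $S$ generates $\Gamma$. If $b\in S$ is independent of $a$, then each orbit $\ldots,L-b,L,L+b,\ldots$ is a double-ray in $H$. So $H$ is infinite, and taking every second edge of each orbit gives a perfect matching of $H$. We call the matched pairs of lines \emph{dominoes}.

Choose a finite union $\cL$ of dominoes that is connected in $H$ and includes every line meeting $X$. Choose also a line $L_0\notin\cL$ with a neighbour in $\cL$. List the dominoes in $\cL$ as $D_1,\ldots,D_t$ in order of increasing distance from $L_0$ in $H[\cL\cup\{L_0\}]$, and put
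\[
\cL_k=\{L_0\}\cup D_1\cup\cdots\cup D_k\qquad(0\leq k\leq t).
\]
Then each $D_k$ contains a line with a neighbour in $\cL_{k-1}$.

We now change the colouring by U-turns, so that it stays almost-standard and agrees with $c$ at $X$. Along the way we \emph{discard} $a$-components. A discarded component will avoid $X$ and will never change again. For $k=t,t-1,\ldots,0$ in turn, we arrange that
\begin{equation}\tag{$*_k$}
\text{the discarded components have precisely the ends of the lines outside $\cL_k$.}
\end{equation}
To obtain $(*_t)$, discard the $a$-lines outside $\cL_t$.

Suppose that $(*_k)$ holds with $k\geq1$. Write $D_k=\{K,L\}$, where $L$ has a neighbour $M\in\cL_{k-1}$. For $\eps=+$ and then for $\eps=-$, do the following (see Figure~\ref{f:uturn}).
\begin{enumerate}
\item If $K^\eps$ and $L^\eps$ belong to the same $a$-component, then $M^\eps$ belongs to another one. In this case make a U-turn at $L^\eps$ and $M^\eps$. Afterwards $L^\eps$ is paired with $M^\eps$, and hence not with $K^\eps$.
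\item Now $K^\eps$ and $L^\eps$ belong to different $a$-components. Make a U-turn at them, and discard the resulting component with ends $K^\eps$ and $L^\eps$. It avoids $X$ by Lemma~\ref{l:uturn}(i).
\end{enumerate}
None of $K^\eps$, $L^\eps$, $M^\eps$ belongs to a component discarded earlier, so those components are unchanged by Lemma~\ref{l:uturn}(ii). This establishes $(*_{k-1})$.

Once $(*_0)$ holds, the only $a$-ends left are $L_0^+$ and $L_0^-$. By Observation~\ref{o:ends}, exactly one $a$-component has not been discarded. All the others avoid $X$, so this one contains $X$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!20] (-.9,-.4) rectangle (1,2.4);
\node at (.05,-.9) {\footnotesize $X$};
\draw[thick] (6.3,0) -- (0,0) arc (270:90:.5) -- (6.3,1);
\draw[thick] (-1.4,2) -- (6.3,2);
\node[right] at (6.3,0) {\footnotesize $K^\eps$};
\node[right] at (6.3,1) {\footnotesize $L^\eps$};
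\node[right] at (6.3,2) {\footnotesize $M^\eps$};
\node at (8.8,1) {$\mapsto$};
\begin{scope}[shift={(11.3,0)}]
\fill[gray!20] (-.9,-.4) rectangle (1,2.4);
\node at (.05,-.9) {\footnotesize $X$};
\draw[thick] (-1.4,2) -- (2,2) -- (2,1) -- (0,1) arc (90:270:.5)
  -- (4,0) -- (4,1) -- (3,1) -- (3,2) -- (6.3,2);
\draw[thick,red] (6.3,0) -- (5,0) -- (5,1) -- (6.3,1);
\draw[dotted] (2,1) -- (3,1) (2,2) -- (3,2) (4,0) -- (5,0) (4,1) -- (5,1);
\node at (2.5,1.5) {\footnotesize 1};
\node at (4.5,.5) {\footnotesize 2};
\node[right] at (6.3,0) {\footnotesize $K^\eps$};
\node[right] at (6.3,1) {\footnotesize $L^\eps$};
\node[right] at (6.3,2) {\footnotesize $M^\eps$};
\end{scope}
\end{tikzpicture}
\caption{The effect of steps (1) and (2) on colour $a$, a zigzag as in Temperley--Lieb diagrams. The component with ends $K^\eps$ and $L^\eps$ on the right is discarded.}
\label{f:uturn}
\end{figure}

\section{Hamilton decompositions of products}\label{s:prod}

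\begin{proof}[Proof of Theorem~\ref{t:prod}]
Take as colours the double-rays in the decompositions of $G_1$ and $G_2$. For a colour $R$ from $G_1$, the \emph{$R$-lines} are the double-rays $R\times\{y\}$ with $y\in V(G_2)$, and symmetrically for colours from $G_2$. The lines partition the edges of $G_1\square G_2$. Call an edge standard if it has the colour of its line, and define almost-standard colourings as before. Observation~\ref{o:ends} still holds.

Consider a colour $R$, by symmetry from $G_1$, and fix a colour $T$ from $G_2$. Call $R\times\{y\}$ and $R\times\{y'\}$ neighbours if $yy'\in E(T)$, and likewise their corresponding ends. For a ray $x_0,x_1,\ldots$ in $R$, the edges $e_n$ from $(x_n,y)$ to $(x_n,y')$ lie on the pairwise distinct $T$-lines $\{x_n\}\times T$. So Case~1 of the proof of Lemma~\ref{l:uturn} provides U-turns at neighbouring $R$-ends.

The graph $H$ of $R$-lines is a copy of $T$, so it is infinite and connected and has a perfect matching. The proof of Lemma~\ref{l:cov} used only these three properties and the U-turns, so that lemma holds for $G_1\square G_2$. The argument of Section~\ref{s:cov}, which needs only that there are countably many vertices and colours, now gives the decomposition.
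\end{proof}

\section{Open problems}\label{s:open}

The finiteness of $S$ and the one-endedness of $G$ entered only through Lemma~\ref{l:indep}. The conclusion of that lemma holds whenever $\Gamma$ contains a copy of $\Z^2$, since $\Gamma/\gen{a}$ is then not a torsion group. So our proof applies to every countable abelian group containing $\Z^2$ and every generating set, finite or not, of elements of infinite order.

The assumption on the orders is essential to the method, because a generator of finite order gives cycles instead of lines. Our argument therefore does not settle the following problem from \cite{ELP}.

\begin{prob}
Does Theorem~\ref{t:main} remain true if some elements of $S$ have finite order?
\end{prob}

\end{document}
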